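\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=20mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\d{{\rm d}}
\def\eps{\varepsilon}
\def\tm{\widetilde\mu}

\title{Spatial growth of fractional stochastic heat equations driven by arbitrary additive L\'evy white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We prove integral tests for the almost sure spatial growth of the fractional stochastic heat equation with additive L\'evy white noise, in every dimension $d$ and for every order $\alpha\in(0,2]$. On the lattice we assume only that the solution exists. On the whole space we add one moment condition on the small jumps, which we show to be necessary and sufficient for local boundedness. Both tests follow from a criterion for the finiteness of an arbitrary weighted supremum of the solution. For $\alpha\ne d$, such a supremum is finite exactly when only finitely many jumps of the noise exceed the weight on their own. For $\alpha=d$ this is false, and we identify the missing condition.
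\end{abstract}

\section{Introduction}

At a fixed time, the solution of a stochastic heat equation has higher and higher peaks as the space variable tends to infinity. For Gaussian noise their height obeys a law with a finite nonzero limit; see \cite{KKX17}. Chong and Kevei \cite{CK22,CK23} found that for L\'evy noise such laws are replaced by integral tests, and Shiozawa and Wang \cite{SW} carried these tests over to the fractional Laplacian. Here we study
\begin{equation}\label{e:she}
\partial_tX(t,x)=-(-\Delta)^{\alpha/2}X(t,x)+\dot\Lambda(t,x),\qquad X(0,x)=0,
\end{equation}
on $(0,\infty)\times\R^d$, where $\alpha\in(0,2]$ and $\Lambda$ is a general L\'evy white noise:
\[
\Lambda(\d s\,\d y)=b\,\d s\,\d y+\sigma W(\d s\,\d y)+\int_{|z|\le1}z\,(\mu-\nu)(\d s\,\d y\,\d z)+\int_{|z|>1}z\,\mu(\d s\,\d y\,\d z).
\]
Here $b\in\R$, $\sigma\ge0$, $W$ is a Gaussian white noise, and $\mu$ is an independent Poisson random measure with intensity $\nu=\d s\,\d y\,\lambda(\d z)$, where $\lambda\neq0$ is a L\'evy measure on $\R\setminus\{0\}$. If $p_s$ denotes the heat kernel of $-(-\Delta)^{\alpha/2}$, the mild solution is
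\[
X(t,x)=\int_{(0,t]\times\R^d}p_{t-s}(x-y)\,\Lambda(\d s\,\d y).
\]
It exists if and only if $\sigma=0$ whenever $\alpha\le d$, and
\begin{equation}\label{e:exist}
\int_{|z|\le1}|z|^{(1+\alpha/d)\wedge2}\,\bigl|\log|z|\bigr|^{{\bf 1}_{\{\alpha=d\}}}\,\lambda(\d z)+\int_{|z|>1}w(|z|)\,\lambda(\d z)<\infty,
\end{equation}
where $w(z)=z^{d/(d+\alpha)}$ for $\alpha<2$ and $w(z)=(\log z)^{d/2}$ for $\alpha=2$; see Section \ref{s:2}. \emph{Throughout, we assume that the solution exists, and we fix $t>0$.}

Our aim is to prove the integral tests without any hypothesis that the problem does not itself require. For $\gamma>0$ and $u>0$, put
\[
\Phi_\gamma(u)=\int_{(0,\infty)}\bigl(1\wedge(z/u)^\gamma\bigr)\,\lambda(\d z).
\]

\begin{thm}\label{t:main}
Suppose that $\lambda((0,\infty))>0$, and let $f:(0,\infty)\to(0,\infty)$ be nondecreasing.
\begin{itemize}
\item[{\rm(1)}] Almost surely,
\[
\limsup_{r\to\infty}\frac{\sup_{x\in\Z^d,\,|x|\le r}X(t,x)}{f(r)}=
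\begin{cases}0&\text{if }\int_1^\infty r^{d-1}\Phi_{1+\alpha/d}(f(r))\,\d r<\infty,\\ \infty&\text{otherwise.}\end{cases}
\]
\item[{\rm(2)}] If
\begin{equation}\label{e:small}
\int_{|z|\le1}|z|^{\alpha/d}\,\lambda(\d z)<\infty,
\end{equation}
then $X(t,\cdot)$ has a continuous modification, and for this modification, almost surely,
\[
\limsup_{r\to\infty}\frac{\sup_{|x|\le r}X(t,x)}{f(r)}=
\begin{cases}0&\text{if }\int_1^\infty r^{d-1}\Phi_{\alpha/d}(f(r))\,\d r<\infty,\\ \infty&\text{otherwise.}\end{cases}
\]
\item[{\rm(3)}] If \eqref{e:small} fails, then every modification of $X(t,\cdot)$ is almost surely unbounded on every nonempty open set.
\end{itemize}
\end{thm}

For the Pareto measure $\lambda((z,\infty))=z^{-\beta}$ on $(1,\infty)$, we have $\Phi_\gamma(u)\asymp u^{-(\beta\wedge\gamma)}$ for large $u$ if $\beta\ne\gamma$, so Theorem \ref{t:main} contains \cite[Theorem 1.1]{SW}. The closest general results are in \cite[Section 5]{SW} for $\alpha<2$ and in \cite[Section 4]{CK22} for $\alpha=2$. Both papers assume positive jumps and $\sigma=0$. Their functions $\overline\tau$ and $\overline{\eta_0}$ are comparable at infinity to $\Phi_{\alpha/d}$ and $\Phi_{1+\alpha/d}$, so the form of the tests is due to them. Besides allowing signed jumps and a Gaussian part, Theorem \ref{t:main} improves on these results as follows.
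\begin{itemize}
\item On $\Z^d$, both papers use one integral for the upper bound and another for the lower bound, and both give examples in which the integrands are not comparable. The lower bound in \cite[Theorem 5.3]{SW} also needs extra moment conditions. Part (1) closes this gap for every noise.
\item On $\R^d$, \cite[Theorem 5.1]{SW} requires the large jumps to have either a moment of order $(\alpha/d)\vee(d/(d+\alpha))$ or a regularly varying tail with index in a restricted range. Part (2) requires nothing of them.
\item The necessity of \eqref{e:small} for positive jumps was observed in \cite{CK22,SW}. For $\alpha>d=1$, those papers assume a small-jump moment of order strictly below $\alpha$. For $\alpha=d=2$, \cite{CK22} assumes $\int_{(0,1]}z|\log z|\,\lambda(\d z)<\infty$. The continuity theorems for $\alpha=2$ in \cite{S98,CDH} assume a moment of order strictly below $2/d$. Parts (2) and (3) show that \eqref{e:small} is the exact condition. In particular, for $\alpha=2$ and $d=1$ the solution is continuous in space for every noise for which it exists.
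\end{itemize}

Theorem \ref{t:main} suggests a more general question. Given any nonempty countable $T\subset\R^d$ and any function $f:T\to[1,\infty)$, when is $X(t,\cdot)/f$ bounded on $T$? The mean number of jumps whose own contribution exceeds $f$ somewhere on $T$ is
\[
N(T,f)=\nu\bigl(\{(s,y,z): s\le t,\ |z|\,p_s(x-y)>f(x)\text{ for some }x\in T\}\bigr).
\]
When $\alpha=d$, we also need the centered Gaussian field $\Gamma$ with covariance
\begin{equation}\label{e:cov}
E[\Gamma(x)\Gamma(x')]=\int_0^tp_{2s}(x-x')\Bigl(\int_{|z|\le1\wedge s}z^2\,\lambda(\d z)\Bigr)\d s .
\end{equation}
The next theorem answers the question in all cases.

\begin{thm}\label{t:weight}
Let $T$ and $f$ be as above, and put $X^*=\sup_{x\in T}|X(t,x)|/f(x)$.
\begin{itemize}
\item[{\rm(1)}] If $N(T,f)=\infty$, then $X^*=\infty$ a.s.
\item[{\rm(2)}] If $N(T,f)<\infty$ and $\alpha\ne d$, then $X^*<\infty$ a.s.
\item[{\rm(3)}] If $N(T,f)<\infty$ and $\alpha=d$, then $X^*<\infty$ a.s.\ when $\Gamma/f$ is a.s.\ bounded on $T$, and $X^*=\infty$ a.s.\ otherwise. The second case can occur, even with $T$ compact and $f\equiv1$.
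\end{itemize}
\end{thm}

We also determine the exact tail of the local supremum whenever the solution is bounded on the set in question (Theorem \ref{t:tail}). This settles a question on subexponentiality left open in \cite[Section 3]{CK22}. The following examples illustrate the tests.

\begin{exam}
(i) Let $\alpha<2$, and let $\lambda$ be carried by $(1,\infty)$ with
$\lambda((z,\infty))\sim z^{-d/(d+\alpha)}(\log z)^{-\theta}$ for some $\theta>1$.
Take $f(r)=(r(\log r)^{p})^{d+\alpha}$ for large $r$. Then $\Phi_{1+\alpha/d}(u)\asymp\lambda((u,\infty))$ for large $u$. Hence the upper limit on $\Z^d$ is $0$ if $pd>1-\theta$, and is $\infty$ otherwise. The range $1-\theta<pd\le2-\theta$ is not decided by \cite[Theorem 5.3]{SW}. If $\alpha/d>d/(d+\alpha)$, the same threshold holds on $\R^d$, where \cite[Theorem 5.1]{SW} does not apply.

(ii) Let $\lambda$ be carried by $(0,\infty)$ with $\int z^{1+(\alpha-m)/d}\,\lambda(\d z)<\infty$, where $m\in\{0,\dots,d\}$, and sample the solution on $\R^m\times\Z^{d-m}$. By Theorem \ref{t:periodic} below, the upper limit for $f(r)=r^{d^2/(d+\alpha-m)}(\log r)^p$ is $0$ if $p>d/(d+\alpha-m)$, and is $\infty$ otherwise. The cases $m=0$ and $m=d$ give the two exponents in \cite[Example 1.2]{SW}.
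\end{exam}

\begin{rem}
In \cite{CK22,SW}, the upper bounds are obtained by adding up tail probabilities over unit cubes. This counts one very large jump many times. We instead sort all jumps into layers, according to the largest value of $|z|p_s(x-y)/f(x)$ on $T$.
\begin{itemize}
\item[(i)] Scaling and Vitali's covering lemma show that the $k$th layer has mass $O(2^{k(1+\alpha/d)})$, whatever $T$, $f$ and $\lambda$ are.
\item[(ii)] Multiples of translates of the heat kernel have polynomial entropy on finite samples. Taking the supremum within the $k$th layer therefore costs only a power of $k$. The tools for this step are standard in empirical process theory \cite{Du78,GG01}.
\item[(iii)] For $\alpha=d$, we replace the layers one at a time by Gaussian fields, using Lindeberg's method with a smoothed maximum as in \cite{Ch05,CCK14}. The resulting criterion resembles Alexander's central limit theorem for Vapnik--\v Cervonenkis classes \cite{Al87}.
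\end{itemize}
Necessary conditions like Theorem \ref{t:weight}(1) are classical for infinitely divisible processes; see \cite{Ro89}. General descriptions of the suprema of such processes, in terms of chaining functionals, are given in \cite{Ta93,BM22}; we do not use them. We do not treat multiplicative noise. Nor do we study one-sided bounds for the locally unbounded solutions that arise when \eqref{e:small} fails only because of the negative jumps.
\end{rem}

The paper is arranged as follows. Section \ref{s:2} splits the mild solution into two parts. Section \ref{s:3} estimates the tails of the jump measure. Section \ref{s:4} proves Theorem \ref{t:weight} and the tail asymptotics of the supremum. Section \ref{s:5} proves the integral test on a family of periodic sets that includes $\Z^d$ and $\R^d$. The Appendix contains the entropy estimates.

We write $A\preceq B$ or $B\succeq A$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if both $A\preceq B$ and $B\preceq A$. Constants may depend on $\alpha,d,t$, the noise, $T$ and $f$. We write $|K|$ for the Lebesgue measure of $K\subset\R^d$ and $K^\rho$ for its open $\rho$-neighborhood. A unit cube is a set $n+[0,1)^d$ with $n\in\Z^d$. We put $\kappa=\alpha/d$.

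\section{Decomposition of the mild solution}\label{s:2}

The heat kernel has the form $p_s(y)=s^{-d/\alpha}g(|y|s^{-1/\alpha})$, where $g$ is positive, strictly decreasing and Lipschitz, and
\begin{equation}\label{e:kernel}
p_s(y)\preceq s^{-d/\alpha}\wedge|y|^{-d};
\end{equation}
see Subsection \ref{s:kernel}. We write $X(x)=X(t,x)$ and replace $s$ by $t-s$ in the noise. Thus $\mu$ and $\nu$ are measures on $S=(0,t]\times\R^d\times(\R\setminus\{0\})$. For $\omega=(s,y,z)\in S$, let
\[
h_x(\omega)=z\,p_s(x-y).
\]
With $\tm=\mu-\nu$,
\[
X(x)=bt+\sigma\int p_s(x-y)\,W(\d s\,\d y)+\int_{|z|\le1}h_x\,\d\tm+\int_{|z|>1}h_x\,\d\mu .
\]
The Gaussian integral exists exactly when $\alpha>d$. The Poisson integrals exist exactly when
\begin{equation}\label{e:int}
\int_{|z|\le1}(|h_0|\wedge h_0^2)\,\d\nu+\int_{|z|>1}(|h_0|\wedge1)\,\d\nu<\infty .
\end{equation}
This condition involves only $|z|$, and it is equivalent to \eqref{e:exist} by \cite[Theorem 2.1]{SW} and \cite[Theorem 1.1]{CK22}. The distribution of $h_x$ under $\nu$ does not depend on $x$, and $X$ is stationary.

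We separate the jumps that behave like Gaussian noise. Define $G\subset S$ by
\[
G=\begin{cases}\emptyset,&\alpha<d,\\ \{|z|\le1\wedge s\},&\alpha=d,\\ \{|z|\le1\wedge s^{2/\alpha}\},&\alpha>d=1.\end{cases}
\]
If $\alpha=d$ and
\begin{equation}\label{e:q}
\int_{|z|\le1}|z|^q\,\lambda(\d z)<\infty\quad\text{for some }q\in(1,2),
\end{equation}
we also allow the choice $G=\emptyset$. Put
\[
X_G(x)=\sigma\int p_s(x-y)\,W(\d s\,\d y)+\int_Gh_x\,\d\tm,\qquad Y=X-X_G .
\]
The field $X_G$ is stationary, and it vanishes when $G=\emptyset$.

\begin{lem}\label{l:G}
We have $E[X_G(0)^4]<\infty$. If $\alpha>d$, then $X_G$ has a continuous modification, and $E[\sup_{x\in[0,1]}X_G(x)^4]<\infty$.
\end{lem}

\begin{proof}
For $n\ge2$ and $u\in L^2(\nu)$ we have, by \cite[Theorem 1]{MR14},
\[
E\Bigl|\int u\,\d\tm\Bigr|^n\le C_n\Bigl\{\Bigl(\int u^2\,\d\nu\Bigr)^{n/2}+\int|u|^n\,\d\nu\Bigr\}.
\]
The function $h_0$ is bounded on $G$, and hence square integrable there by \eqref{e:int}. So $X_G(0)$ has all moments.

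Let $\alpha>d=1$ and $\delta=|x-x'|\le1$. By Plancherel's theorem,
\[
\int_0^t\!\!\int_\R(p_s(x-y)-p_s(x'-y))^2\,\d y\,\d s\preceq\int_\R|\xi|^{-\alpha}(1\wedge\delta^2\xi^2)\,\d\xi\preceq\delta^{\alpha-1}.
\]
On $G$ we also have $|h_x-h_{x'}|\preceq|z|s^{-2/\alpha}\delta\le\delta$. Therefore
\[
E|X_G(x)-X_G(x')|^n\preceq\delta^{(\alpha-1)n/2}+\delta^{n-2+\alpha-1}\preceq\delta^{(\alpha-1)n/2}.
\]
Kolmogorov's continuity theorem with large $n$ completes the proof.
\end{proof}

\section{Tails of the jump measure}\label{s:3}

In this section and the next, $T$ is a nonempty countable set and $f:T\to[1,\infty)$. Define
\[
F(\omega)=\sup_{x\in T}\frac{|h_x(\omega)|}{f(x)}\in(0,\infty),\qquad N(u)=\nu(F>u),\qquad N_+(u)=\nu(z>0,\ F>u).
\]
In particular, $N(1)=N(T,f)$.

\begin{lem}\label{l:double}
For all $u>0$ and $a\ge1$,
\[
N(u/a)\le3^da^{1+\kappa}N(u).
\]
If $f$ is constant, the factor $3^d$ can be omitted. The same statements hold for $N_+$.
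\end{lem}

\begin{proof}
By monotone convergence, we may assume that $T$ is finite. Let $c=a^{1/d}$. For any radii $\rho_x\ge0$,
\begin{equation}\label{e:vitali}
\Bigl|\bigcup_{x\in T}B(x,c\rho_x)\Bigr|\le3^dc^d\,\Bigl|\bigcup_{x\in T}B(x,\rho_x)\Bigr| .
\end{equation}
Indeed, Vitali's lemma gives disjoint balls $B(x,c\rho_x)$ whose threefold dilates cover the union on the left, and the corresponding balls $B(x,\rho_x)$ are disjoint as well. If all radii equal $\rho$, then \eqref{e:vitali} holds without $3^d$, by an inequality of Kneser \cite{Kn51}. To see this, let $V_x$ be the Voronoi cell of $x$. The homothety with center $x$ and ratio $1/c$ maps $V_x\cap B(x,c\rho)$ into $V_x\cap B(x,\rho)$, and we sum over $x$.

For fixed $s$ and $z$, the set $\{y:|z|p_s(x-y)>uf(x)\}$ is a possibly empty ball $B(x,\rho_x(s,z,u))$. Since $p_{c^\alpha s}(cy)=c^{-d}p_s(y)$, we have $\rho_x(c^\alpha s,z,u/a)=c\rho_x(s,z,u)$. Changing the time variable, we get
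\[
N(u/a)=c^\alpha\int\!\!\int_0^{t/c^\alpha}\Bigl|\bigcup_{x\in T}B(x,c\rho_x(s,z,u))\Bigr|\,\d s\,\lambda(\d z)\le3^dc^{d+\alpha}N(u).
\]
For $N_+$, restrict the integral to $z>0$.
\end{proof}

\begin{lem}\label{l:cubes}
If $N(1)<\infty$, then for $u\ge1$ the set $\{x\in T:f(x)\le u\}$ meets at most $Cu^{1+\kappa}$ unit cubes.
\end{lem}

\begin{proof}
Choose $z_0>0$ with $\lambda(|z|\ge z_0)>0$. There is $c\in(0,1)$ such that $F>c/u$ on $[t/2,t]\times Q\times\{|z|\ge z_0\}$ for every unit cube $Q$ that meets the set. These product sets are disjoint and have the same positive measure. Their total measure is at most $N(c/u)$, and $N(c/u)\preceq u^{1+\kappa}$ by Lemma \ref{l:double}.
\end{proof}

The next lemma is the reason for our choice of $G$.

\begin{lem}\label{l:var}
Let $V(v)=\int_{G^c}h_0^2\,{\bf 1}_{\{|h_0|\le v\}}\,\d\nu$. There is $\eps\in(0,1)$ such that $V(v)\preceq v^\eps\vee v^2$ for all $v>0$.
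\end{lem}

\begin{proof}
For $v\ge1$, \eqref{e:int} gives $V(v)\le v^2\int(h_0^2\wedge1)\,\d\nu\preceq v^2$. Let $v\le1$.

(1) Suppose that $\alpha<d$. Lemma \ref{l:double} with $T=\{0\}$ gives $\nu(|h_0|>u)\preceq u^{-1-\kappa}$ for $u\le1$. Hence $V(v)\le\int_0^v2u\,\nu(|h_0|>u)\,\d u\preceq v^{1-\kappa}$.

(2) Suppose that $\alpha\ge d$. For $\eps\in(0,1)$,
\[
V(v)\le v\int_{|z|>1}(|h_0|\wedge1)\,\d\nu+v^\eps J,\qquad J=\int_{G^c\cap\{|z|\le1\}}|h_0|^{2-\eps}\,\d\nu .
\]
It remains to choose $\eps$ so that $J<\infty$. Note that $\int p_s(y)^{2-\eps}\,\d y=Cs^{-(1-\eps)/\kappa}$. If $\alpha>d=1$, take $\eps=(\alpha-1)/2$. Then
\[
J\preceq\int_{|z|\le1}|z|^{2-\eps}\int_0^{|z|^{\alpha/2}}s^{-(1-\eps)/\alpha}\,\d s\,\lambda(\d z)\preceq\int_{|z|\le1}|z|^{2+\eps/2}\,\lambda(\d z)<\infty .
\]
If $\alpha=d$ and $G=\{|z|\le1\wedge s\}$, take $\eps=1/2$. The time integral now runs over $s<|z|$, so $J\preceq\int_{|z|\le1}z^2\,\lambda(\d z)$. If $\alpha=d$ and $G=\emptyset$, take $\eps=2-q$ with $q$ from \eqref{e:q}. Then $J\preceq\int_{|z|\le1}|z|^q\,\lambda(\d z)$.
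\end{proof}

\section{Weighted spatial suprema}\label{s:4}

\subsection{Unboundedness}

\begin{prop}\label{p:lower}
If $N_+(1)=\infty$, then $\sup_{x\in T}X(x)/f(x)=\infty$ a.s.
\end{prop}

\begin{proof}
Fix $u,M,n\ge1$. By Lemma \ref{l:double}, $N_+(u+M)=\infty$. So there is a set $D\subset\{z>0,\ F>u+M\}$ with $n\le\nu(D)<\infty$. For $\omega\in D$, let $x(\omega)$ be the first point in an enumeration of $T$ for which $h_x(\omega)>(u+M)f(x)$.

Call an atom $\omega\in D$ of $\mu$ \emph{bad} if $X(x(\omega))-h_{x(\omega)}(\omega)<-M$. The left side is the value at $x(\omega)$ of the solution with the atom $\omega$ removed. By the Mecke formula \cite[Theorem 4.1]{LP} and stationarity, the mean number of bad atoms is $\nu(D)P(X(0)<-M)$.

If $\sup_TX/f\le u$, then every atom in $D$ is bad, because $f\ge1$. The inequalities of Chebyshev and Markov give
\[
P\Bigl(\sup_TX/f\le u\Bigr)\le P\bigl(\mu(D)<\nu(D)/2\bigr)+2P(X(0)<-M)\le\frac4n+2P(X(0)<-M).
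\]
Let $n,M\to\infty$.
\end{proof}

\subsection{Boundedness and continuity}

We call a field $U$ on $T$ \emph{negligible} if, almost surely, $U/f$ is bounded and
\[
\lim_{u\to\infty}\ \sup_{x\in T,\,f(x)\ge u}|U(x)|/f(x)=0,
\]
with the convention $\sup\emptyset=0$.

\begin{prop}\label{p:Y}
If $N(1)<\infty$, then $Y$ is negligible. If moreover $f\equiv1$, then $Y$ has a continuous modification on the closure $\overline T$.
\end{prop}

\begin{proof}
(1) We partition $G^c$ into
\[
D=G^c\cap\{F>1\},\qquad L_k=G^c\cap\{2^{-k-1}<F\le2^{-k}\},\quad k\ge0 .
\]
Then $\nu(D)<\infty$, and $\nu(L_k)\preceq2^{k(1+\kappa)}$ by Lemma \ref{l:double}. For $x\in T$, put
\[
Z_k(x)=\int_{L_k}h_x\,\d\tm,\qquad a_1(x)=\int_{\{|z|>1\}\setminus D}h_x\,\d\nu,\qquad a_2(x)=\int_{\{|z|\le1\}\cap D}h_x\,\d\nu .
\]
On $G^c\setminus D$ we have $|h_x|\le f(x)$. Hence
\begin{equation}\label{e:a}
\frac{|a_1(x)|}{f(x)}\le\int_{|z|>1}\Bigl(\frac{|h_0|}{f(x)}\wedge1\Bigr)\d\nu,\qquad
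|a_2(x)|\le\nu(D)+\int_{|z|\le1,\,|h_0|>1}|h_0|\,\d\nu ,
\end{equation}
and both bounds are finite by \eqref{e:int}. Also, $h_x$ is square integrable on $G^c\setminus D$. Rearranging the compensators, we obtain for each $x\in T$, almost surely,
\begin{equation}\label{e:dec}
Y(x)=bt+\int_Dh_x\,\d\mu+a_1(x)-a_2(x)+\sum_{k\ge0}Z_k(x),
\end{equation}
where the series converges in $L^2$.

(2) On $L_k$, the functions $h_x/f(x)$ are bounded by $2^{-k}$. The set $G$ is invariant under translations in $y$, so Lemma \ref{l:var} and $f\ge1$ give
\[
\int_{L_k}\frac{h_x^2}{f(x)^2}\,\d\nu\le\frac{V(2^{-k}f(x))}{f(x)^2}\preceq2^{-\eps k},
\]
uniformly in $x\in T$. By Lemmas \ref{l:entropy} and \ref{l:max}(i),
\[
E\Bigl[\sup_{x\in T}\frac{|Z_k(x)|}{f(x)}\Bigr]\preceq2^{-\eps k/2}\sqrt{k+1}+2^{-k}(k+1).
\]
The right side is summable. Therefore the series in \eqref{e:dec}, divided by $f$, converges uniformly on $T$ almost surely.

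(3) It now suffices to check that each term in \eqref{e:dec} is negligible. For $a_1$ and $a_2$, use \eqref{e:a} and dominated convergence. The integrals of $h_x$ with respect to $\mu$ over $D$ and over $L_k$ are finite sums of bounded functions of $x$. Finally,
\[
\frac1{f(x)}\int_{L_k}|h_x|\,\d\nu\le\int_{L_k}\Bigl(1\wedge\frac{|z|p_s(0)}{f(x)}\Bigr)\d\nu ,
\]
which is bounded and tends to $0$ as $f(x)\to\infty$.

(4) Let $f\equiv1$. Then $F=\sup_{x\in\overline T}|h_x|$, so \eqref{e:dec} holds for each $x\in\overline T$. The finite sums are continuous in $x$, and so is $\int_{L_k}h_x\,\d\nu$, by bounded convergence. Thus each $Z_k$ is continuous, and by (2) the series converges uniformly on $\overline T$.

Restricting the integral that defines $a_1$ to $L_0\cup\dots\cup L_{n-1}$ gives a continuous function, with an error of at most $\int_{|z|>1}(|h_0|\wedge2^{-n})\,\d\nu$. Replacing $h_x$ by $(h_x\wedge n)\vee(-n)$ in $a_2$ gives a continuous function, with an error of at most $\int_{|z|\le1,\,|h_0|>n}|h_0|\,\d\nu$. Both errors tend to $0$, so $a_1$ and $a_2$ are continuous.
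\end{proof}

\begin{prop}\label{p:upper}
Suppose that $N(1)<\infty$ and that one of the following holds:
\begin{itemize}
\item[{\rm(a)}] $\alpha\ne d$;
\item[{\rm(b)}] $\alpha=d$ and \eqref{e:q} holds;
\item[{\rm(c)}] the number of points of $T$ in a unit cube is bounded.
\end{itemize}
Then $X$ is negligible. If moreover $f\equiv1$, then $X$ has a continuous modification on $\overline T$.
\end{prop}

\begin{proof}
By Proposition \ref{p:Y}, only $X_G$ remains to be considered. If $\alpha<d$ or (b) holds, we take $G=\emptyset$, so that $X_G=0$. In the other cases, Lemma \ref{l:G} shows that the variables $\xi_Q=\sup_{T\cap Q}|X_G|$, indexed by the unit cubes $Q$, have bounded fourth moments. By Lemma \ref{l:cubes} and $\kappa\le2$,
\[
E\Bigl[\sum_{l\ge0}2^{-4l}\sup_{x\in T,\,f(x)\le2^l}X_G(x)^4\Bigr]\preceq\sum_{l\ge0}2^{l(1+\kappa-4)}<\infty .
\]
The summands on the left are thus a.s.\ finite and tend to $0$, so $X_G$ is negligible. Continuity follows from Lemma \ref{l:G} if $\alpha>d$, and it is trivial in case (c).
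\end{proof}

\subsection{The case $\alpha=d$}

In this subsection $\alpha=d$ and $G=\{|z|\le1\wedge s\}$. Let $\mathcal W$ be a Gaussian white noise on $S$ with control measure $\nu$, independent of $\mu$. The field $\Gamma(x)=\int_Gh_x\,\d\mathcal W$ has covariance \eqref{e:cov}.

\begin{prop}\label{p:gauss}
If $N(1)<\infty$, then
\[
P\Bigl(\sup_T|X_G|/f=\infty\Bigr)=P\Bigl(\sup_T|\Gamma|/f=\infty\Bigr).
\]
\end{prop}

\begin{proof}
(1) On $G$ we have $F\le g(0)<1$, since $g(0)=1/\pi$ for $d=1$ and $g(0)=1/(4\pi)$ for $d=2$. Hence the sets $G_k=G\cap\{2^{-k-1}<F\le2^{-k}\}$, $k\ge0$, partition $G$. By Lemma \ref{l:double}, $\nu(G_k)\preceq4^k$.

Let $T'\subset T$ be finite, and let $(u_i)_{i\in I}$ list the functions $\pm h_x/f(x)$ with $x\in T'$. Define random vectors in $\R^I$ by
\[
P_k(i)=\int_{G_k}u_i\,\d\tm,\qquad W_k(i)=\int_{G_k}u_i\,\d\mathcal W .
\]
Take a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $R\ge1$, put $\chi_R(v)=\chi(v/R)$. We claim that, for every $U\in\R^I$,
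\begin{equation}\label{e:swap}
\Bigl|E\chi_R\bigl(\max_i(U(i)+P_k(i))\bigr)-E\chi_R\bigl(\max_i(U(i)+W_k(i))\bigr)\Bigr|\preceq R^{-1}(k+1)2^{-k/3},
\end{equation}
with a constant independent of $T'$, $U$, $k$ and $R$.

(2) We first reduce the number of indices. By Lemmas \ref{l:entropy} and \ref{l:max}(ii), there are $I_0\subset I$ and a map $\pi$ from $I$ onto $I_0$ such that
\[
\log\#I_0\preceq k+1,\qquad\int_{G_k}(u_i-u_{\pi(i)})^2\,\d\nu\le4^{-k}.
\]
Apply Lemma \ref{l:max} to the functions $(u_i-u_{\pi(i)})/2$ on $G_k$. Part (i) gives
\[
E\max_i|P_k(i)-P_k(\pi(i))|\preceq(k+1)2^{-k}.
\]
Part (ii) and Dudley's entropy bound \cite[Theorem 11.17]{LT} give
\[
E\max_i|W_k(i)-W_k(\pi(i))|\preceq\int_0^{2^{-k}}\sqrt{\log(2^{k+2}/\delta)}\,\d\delta\preceq(k+1)2^{-k}.
\]
Since $\chi_R'\preceq1/R$, it is enough to prove \eqref{e:swap} with $I$ replaced by $I_0$, and with $U$ replaced by $U_0(j)=\max_{\pi(i)=j}U(i)$.

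(3) Let $\beta=2^{k/3}$, and for $v\in\R^{I_0}$ put
\[
M(v)=\beta^{-1}\log\sum_{j\in I_0}e^{\beta(U_0(j)+v(j))}.
\]
Then $M(v)$ differs from $\max_j(U_0(j)+v(j))$ by at most $\beta^{-1}\log\#I_0\preceq(k+1)2^{-k/3}$. For $l=1,2,3$, the $l$th derivative of $M$ in a direction $v'$ is $\beta^{l-1}$ times the $l$th cumulant of $v'(j)$ under a probability measure on $I_0$. Hence the third derivative of $H=\chi_R\circ M$ in the direction $v'$ is at most $CR^{-1}\beta^2\|v'\|_\infty^3$ in absolute value, where $C$ depends only on $\chi$.

By infinite divisibility, $P_k$ and $W_k$ are distributed as sums of $n$ independent copies of centered vectors $P^{(n)}$ and $W^{(n)}$, and these two vectors have the same covariance. Exchanging the summands one at a time and using Taylor's formula, we get
\[
|EH(P_k)-EH(W_k)|\preceq R^{-1}\beta^2\,n\bigl(E\|P^{(n)}\|_\infty^3+E\|W^{(n)}\|_\infty^3\bigr).
\]
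Here $nE\|W^{(n)}\|_\infty^3=O(n^{-1/2})$. Also $\|P^{(n)}\|_\infty\le2^{-k}(\zeta+E\zeta)$, where $\zeta$ is a Poisson variable with mean $\nu(G_k)/n$. Thus
\[
\limsup_{n\to\infty}nE\|P^{(n)}\|_\infty^3\le8^{-k}\nu(G_k)\preceq2^{-k}.
\]
Letting $n\to\infty$ gives $|EH(P_k)-EH(W_k)|\preceq R^{-1}2^{-k/3}$, and \eqref{e:swap} follows.

(4) Apply \eqref{e:swap} conditionally on $U=\sum_{j<k}W_j+\sum_{j>k}P_j$, and sum over $k$. The series converge in $L^2$ because $I$ is finite. We obtain
\[
\Bigl|E\chi_R\bigl(\max_{T'}|X_G|/f\bigr)-E\chi_R\bigl(\max_{T'}|\Gamma|/f\bigr)\Bigr|\preceq R^{-1}.
\]
Let $T'$ increase to $T$, and then let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weight}]
Part (1) is Proposition \ref{p:lower}, applied to $X$ or to $-X$. Part (2) is contained in Proposition \ref{p:upper}. The dichotomy in (3) follows from Propositions \ref{p:Y} and \ref{p:gauss} and the zero-one law for the boundedness of Gaussian processes.

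It remains to give an example with $\alpha=d$, $N(T,1)<\infty$ and $\Gamma$ unbounded on $T$. Let $n_j=\lceil e^{j^3}\rceil$. Choose a decreasing sequence $\rho_j\in(0,1)$ such that
\[
\rho_1^d\le t,\qquad n_{j+1}\rho_{j+1}\le\rho_j^2,\qquad\log(1/\rho_j)\ge n_1+\dots+n_j .
\]
Fix a unit vector $e_1$, and put
\[
T_j=\{i\rho_je_1:1\le i\le n_j\},\qquad T=\{0\}\cup\bigcup_{j\ge1}T_j,\qquad\lambda=\sum_{j\ge1}c_j\delta_{z_j},
\]
where $z_j=\rho_j^{2d}$ and $c_jz_j^2\log(1/\rho_j)=j^{-2}$. Then $T$ is compact and \eqref{e:exist} holds.

The set $T$ is covered by at most $2\log(1/\rho_j)$ closed balls of radius $\rho_j^2=z_j^{1/d}$. By \eqref{e:kernel}, the inequality $z_jp_s(x-y)>1$ forces $s\preceq z_j$ and $|x-y|\preceq z_j^{1/d}$. Hence
\[
N(T,1)\preceq\sum_jc_jz_j^2\log(1/\rho_j)<\infty .
\]
On the other hand, if $x,x'\in T_j$ are distinct and $s\le\rho_j^d$, then $p_{2s}(0)-p_{2s}(x-x')\ge(g(0)-g(1/2))/(2s)$. By \eqref{e:cov},
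\[
E(\Gamma(x)-\Gamma(x'))^2\succeq c_jz_j^2\int_{z_j}^{\rho_j^d}\frac{\d s}s\succeq j^{-2}.
\]
Sudakov's inequality \cite[Theorem 3.18]{LT} gives $E\max_{T_j}\Gamma\succeq j^{-1}\sqrt{\log n_j}\ge j^{1/2}$. The supremum of an a.s.\ bounded Gaussian process is integrable, so $\Gamma$ is a.s.\ unbounded on $T$.
\end{proof}

\subsection{Tail of the supremum}

The following asymptotics were proved in \cite[Section 3]{CK22} and \cite[Theorem 4.5]{SW} under moment or regular variation assumptions. Both papers reduce the problem to the subexponentiality of $\overline{\eta_T}$, and Lemma \ref{l:double} shows that this always holds.

\begin{thm}\label{t:tail}
Suppose that $\lambda((0,\infty))>0$ and that $\sup_T|X|<\infty$ a.s. Then
\[
\overline{\eta_T}(r):=\nu\bigl(\{(s,y,z)\in S:\ z\sup_{x\in T}p_s(x-y)>r\}\bigr)
\]
is a subexponential tail, and $P(\sup_TX>r)\sim\overline{\eta_T}(r)$ as $r\to\infty$.
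\end{thm}

\begin{proof}
With $f\equiv1$ we have $\overline{\eta_T}=N_+$. This function is positive and nonincreasing. It is finite by Proposition \ref{p:lower} and Lemma \ref{l:double}, and hence it tends to $0$. By Lemma \ref{l:double} again, $r^{1+\kappa}\overline{\eta_T}(r)$ is nondecreasing. Therefore
\[
\overline{\eta_T}(r+a)/\overline{\eta_T}(r)\to1\quad(a>0),\qquad\overline{\eta_T}(r)\le2^{1+\kappa}\overline{\eta_T}(2r).
\]
These two properties imply subexponentiality \cite[p.\ 429]{BGT}.

Now we use the theorem of Rosi\'nski and Samorodnitsky \cite[Theorems 2.1 and 3.1]{RS93}. It states that the supremum of an a.s.\ bounded infinitely divisible process on a countable set has the same tail asymptotics as the supremum under its L\'evy measure, provided the latter tail is subexponential. For $X$ on $T$, that tail is $\nu(\sup_Th_x>r)=\overline{\eta_T}(r)$.
\end{proof}

\section{Limiting behaviors}\label{s:5}

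Let $m\in[0,d]$, and let $K\subset[0,1]^d$ be a compact set with
\[
|K^\rho|\asymp\rho^{d-m},\qquad0<\rho\le1 .
\]
In this section we put
\[
\mathbb T=\Z^d+K,\qquad\gamma=1+\frac{\alpha-m}d .
\]
For example, $K=[0,1]^m\times\{0\}^{d-m}$ gives $\mathbb T=\R^m\times\Z^{d-m}$. If $m=0$, then $K$ is finite, because $\liminf_{\rho\to0}\rho^{-d}|K^\rho|\ge n|B(0,1)|$ whenever $K$ contains $n$ points.

\begin{thm}\label{t:periodic}
Consider the condition
\begin{equation}\label{e:gamma}
\int_{|z|\le1}|z|^\gamma\,\lambda(\d z)<\infty .
\end{equation}
\begin{itemize}
\item[{\rm(i)}] If \eqref{e:gamma} holds, then $X$ has a continuous modification on $\mathbb T$. If it fails, then every modification is a.s.\ unbounded on $K$.
\item[{\rm(ii)}] Suppose that \eqref{e:gamma} holds and $\lambda((0,\infty))>0$. For the continuous modification and every nondecreasing $f:(0,\infty)\to(0,\infty)$, almost surely,
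\[
\limsup_{r\to\infty}\frac{\sup_{x\in\mathbb T,\,|x|\le r}X(x)}{f(r)}=
\begin{cases}0&\text{if }\int_1^\infty r^{d-1}\Phi_\gamma(f(r))\,\d r<\infty,\\ \infty&\text{otherwise.}\end{cases}
\]
\end{itemize}
\end{thm}

Fix a countable dense subset $K_0$ of $K$. Let $T=\Z^d+K_0$ and
\[
\Psi(u)=\int\bigl(1\wedge(|z|/u)^\gamma\bigr)\,\lambda(\d z).
\]

\begin{lem}\label{l:local}
Uniformly in $n\in\Z^d$ and $u\ge1$,
\begin{align}
\nu\Bigl(z>0,\ y\in n+K^1,\ \sup_{x\in n+K_0}h_x>u\Bigr)&\succeq\Phi_\gamma(u),\label{e:low}\\
\nu\Bigl(y\in n+[0,1)^d,\ \sup_{x\in\mathbb T}|h_x|>u\Bigr)&\preceq\Psi(u).\label{e:up}
\end{align}
Moreover,
\begin{equation}\label{e:far}
\nu\Bigl(\sup_{|x|\le|y|/2}|h_x|>1\Bigr)<\infty .
\end{equation}
\end{lem}

\begin{proof}
If $z>0$, $s<(g(1)z/u)^\kappa$ and $|x-y|<s^{1/\alpha}$, then $h_x>u$. So the left side of \eqref{e:low} is at least
\[
\int_{(0,\infty)}\int_0^{t\wedge1\wedge(g(1)z/u)^\kappa}|K^{s^{1/\alpha}}|\,\d s\,\lambda(\d z).
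\]
This is comparable to $\Phi_\gamma(u)$, since $\kappa(1+(d-m)/\alpha)=\gamma$.

By \eqref{e:kernel}, the inequality $|h_x|>u$ forces $s\preceq(|z|/u)^\kappa$ and $|x-y|\preceq(|z|/u)^{1/d}$. By periodicity, for every unit cube $Q$,
\[
|\mathbb T^\rho\cap Q|\le1\wedge|K^\rho|\preceq(1\wedge\rho)^{d-m}.
\]
Integrating in $s$, $y$ and $z$ gives \eqref{e:up}.

If $|x|\le|y|/2$, then $|h_x|\le|z|p_s(y/2)$. The measure in \eqref{e:far} is therefore at most $2^d\nu(|h_0|>1)$, which is finite by \eqref{e:int}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:periodic}]
(1) If \eqref{e:gamma} fails, then $\Phi_\gamma(1)=\infty$ for $\lambda$ or for its reflection. By \eqref{e:low} and Proposition \ref{p:lower}, $X$ is a.s.\ unbounded on $K_0$.

Assume \eqref{e:gamma} from now on, so that $\Psi$ is finite. One of the conditions (a)--(c) of Proposition \ref{p:upper} then holds. Indeed, if $\alpha=d$ and $m>0$, then $\gamma<2$ and (b) holds. If $m=0$, then (c) holds.

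For large $R$, let $T_R=T\cap B(0,R)$. Using \eqref{e:up} for $|y|\le2R$ and \eqref{e:far} for $|y|>2R$, we see that $N(T_R,1)<\infty$. By Proposition \ref{p:upper}, $X$ has a continuous modification on each $\overline{T_R}$, and hence on $\mathbb T$. This proves (i).

(2) We turn to (ii). For $a\ge1$ we have
\begin{equation}\label{e:Phi}
a^{-\gamma}\Phi_\gamma(u)\le\Phi_\gamma(au)\le\Phi_\gamma(u).
\end{equation}
So we may replace $f(r)$ by $f(r\vee1)/f(1)$, and thus assume that $f\ge1$ on $[0,\infty)$.

Suppose that the integral diverges, and use the weight $f(|x|)$ on $T$. The sets $n+K^1$ have bounded overlap. By \eqref{e:low} and the monotonicity of $\Phi_\gamma\circ f$,
\[
N_+(1)\succeq\sum_{n\in\Z^d}\Phi_\gamma\bigl(f(|n|+\sqrt d)\bigr)=\infty .
\]
Proposition \ref{p:lower} gives $\sup_{x\in T}X(x)/f(|x|)=\infty$ a.s. Since $X$ is locally bounded on $\mathbb T$, the upper limit in (ii) is infinite.

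(3) Suppose that the integral converges. Then $f(r)\to\infty$, because $\Phi_\gamma$ is positive. Let $X'$ be the solution obtained by deleting all jumps with $z<-1$. Then $X\le X'$ on $T$ almost surely. Let $\Psi'$ and $N'$ denote the functions $\Psi$ and $N$ for this new noise. By \eqref{e:gamma} and \eqref{e:Phi},
\[
\Psi'(u)\le\Phi_\gamma(u)+Cu^{-\gamma}\preceq\Phi_\gamma(u),\qquad u\ge1 .
\]
Now use the weight $f(|x|/2)$ on $T$. Suppose that $|h_x|>f(|x|/2)$ for some $x\in T$. If $|x|\le|y|/2$, then $(s,y,z)$ lies in the set in \eqref{e:far}. Otherwise $|h_x|>f(|y|/4)$. By \eqref{e:up},
\[
N'(1)\preceq1+\sum_{n\in\Z^d}\Phi_\gamma\Bigl(f\bigl(\tfrac14(|n|-\sqrt d)_+\bigr)\Bigr)<\infty .
\]
By Proposition \ref{p:upper}, $X'$ is negligible for this weight. Hence, almost surely, for every $\delta>0$ there is a finite random constant $C_\delta$ such that
\[
X(x)\le C_\delta+\delta f(|x|/2),\qquad x\in T .
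\]
Every $x\in\mathbb T$ with $|x|\le r$ is a limit of points of $T\cap B(0,2r)$. By continuity, $X(x)\le C_\delta+\delta f(r)$ for all such $x$. So the upper limit is at most $0$. It is at least $0$ because the supremum is nondecreasing in $r$ and $f(r)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For (1), take $K=\{0\}$ and $m=0$ in Theorem \ref{t:periodic}. Then $\gamma=1+\alpha/d$, and \eqref{e:gamma} follows from \eqref{e:exist}. For (2), take $K=[0,1]^d$ and $m=d$. For (3), take $K=[0,1/n]^d$ and $m=d$. By stationarity, $X$ is a.s.\ unbounded on all the countably many rational translates of these cubes, and every nonempty open set contains one of them.
\end{proof}

\section{Appendix}

\subsection{Entropy of heat kernels}\label{s:kernel}

For $\alpha=2$ we have $g(r)=(4\pi)^{-d/2}e^{-r^2/4}$. In this case put $g_0=g$. For $\alpha<2$, put $g_0(r)=(1+r^2)^{-(d+\alpha)/2}$.

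\begin{lem}\label{l:psi}
The function $\psi=g/g_0$ is Lipschitz, and it is bounded above and below by positive constants. It has a limit $\psi(\infty)$, and $|\psi(r)-\psi(\infty)|\preceq r^{-\alpha}$ for $r\ge1$.
\end{lem}

\begin{proof}
Let $\alpha<2$. By subordination,
\[
g(r)=\int_0^\infty(4\pi u)^{-d/2}e^{-r^2/(4u)}\vartheta(u)\,\d u,
\]
where $\vartheta$ is the density of a positive $\alpha/2$-stable law. This density is bounded. Its series expansion \cite[Section XVII.6]{Fe} therefore gives a constant $c>0$ such that $|u^{1+\alpha/2}\vartheta(u)-c|\preceq u^{-\alpha/2}$ for all $u>0$. Substituting $u=r^2v$, we find
\[
r^{d+\alpha}g(r)=\int_0^\infty(4\pi v)^{-d/2}e^{-1/(4v)}v^{-1-\alpha/2}\,(r^2v)^{1+\alpha/2}\vartheta(r^2v)\,\d v=c'+O(r^{-\alpha})
\]
with $c'>0$. Differentiating the first formula gives $g'(r)=-2\pi r\widehat g(r)$, where $\widehat g$ is the corresponding function in dimension $d+2$; this identity is from \cite[Lemma 5]{BJ07}. Hence $|g'(r)|\preceq(1+r)^{-d-\alpha-1}$, and all the assertions follow.
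\end{proof}

Let $L\subset S$. We say that a class $\mathcal U$ of functions on $L$ is \emph{polynomial with exponent $C_0$} if the following holds. For all $n\ge1$, $\omega_1,\dots,\omega_n\in L$ and $\eps\in(0,1]$, the class can be split into at most $(2n/\eps)^{C_0}$ groups, so that two functions in the same group differ by at most $\eps$ at each $\omega_i$. This property passes to subclasses. It also passes to $\{(u-u')/2:u,u'\in\mathcal U\}$, with exponent $2C_0$.

\begin{lem}\label{l:entropy}
For every $L\subset S$, the functions $ah_x$ with $a\in\R\setminus\{0\}$, $x\in\R^d$ and $\sup_L|ah_x|\le1$ form a polynomial class. Its exponent depends only on $\alpha$ and $d$.
\end{lem}

\begin{proof}
By symmetry, it is enough to consider $a>0$. For $\omega_i=(s_i,y_i,z_i)$, write
\[
|ah_x(\omega_i)|=A_i\psi(r_i),\qquad r_i=|x-y_i|s_i^{-1/\alpha},\qquad A_i=a|z_i|s_i^{-d/\alpha}g_0(r_i).
\]
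The sign of $ah_x(\omega_i)$ is that of $z_i$. By Lemma \ref{l:psi}, $A_i\le C_1:=1/\inf\psi$.

Associate with $(a,x)$ the point $(x,|x|^2,a^{2/(d+\alpha)})\in\R^{d+2}$ if $\alpha<2$, and the point $(x,|x|^2,\log a)$ if $\alpha=2$. For every $v>0$, each of the conditions $r_i>v$ and $A_i>v$ says that an affine function of this point is positive.

Let $\delta\in(0,1]$. Consider the conditions $A_i>j\delta$ for $1\le j\le C_1/\delta$, and the conditions $r_i>j\delta$ for $1\le j\le\delta^{-1-1/\alpha}+1$. Their total number is $M\preceq n\delta^{-1-1/\alpha}$. Group the pairs $(a,x)$ according to which conditions they satisfy. Since $M$ open half-spaces cut $\R^{d+2}$ into at most $(M+1)^{d+2}$ cells, there are at most that many groups.

Within a group, each $A_i$ varies by at most $\delta$. Each $r_i$ either varies by at most $\delta$ or stays above $\delta^{-1/\alpha}$. In both cases $\psi(r_i)$ varies by at most $C\delta$, by Lemma \ref{l:psi}. Taking $\delta$ to be a small constant multiple of $\eps$ completes the proof.
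\end{proof}

\subsection{Suprema of Poisson integrals}

Part (i) of the next lemma is a Poisson version of a standard inequality for empirical processes; see \cite{GG01}. Part (ii) is Dudley's sampling argument \cite{Du78}. We include the proofs.

\begin{lem}\label{l:max}
Let $\nu(L)<\infty$, and let $\mathcal U$ be a countable polynomial class of measurable functions on $L$ with exponent $C_0$. Suppose that $|u|\le B_\infty\le1$ and $\int_Lu^2\,\d\nu\le B_2^2$ for all $u\in\mathcal U$. Then the following hold, with $C$ depending only on $C_0$.
\begin{itemize}
\item[{\rm(i)}] With $\ell=\log((2+\nu(L))/B_\infty)$,
\[
E\sup_{u\in\mathcal U}\Bigl|\int_Lu\,\d\tm\Bigr|\le C\bigl(B_2\sqrt\ell+B_\infty\ell\bigr).
\]
\item[{\rm(ii)}] For $\delta\in(0,1]$, the class $\mathcal U$ is covered by at most $((2+\nu(L))/\delta)^C$ closed balls of radius $\delta$ in $L^2(L,\nu)$ with centers in $\mathcal U$.
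\end{itemize}
\end{lem}

\begin{proof}
(1) Let $\omega_1,\dots,\omega_n$ be the atoms of $\mu$ in $L$, and let $\epsilon_i$ be independent symmetric signs. Put
\[
R=E\sup_u\Bigl|\sum_i\epsilon_iu(\omega_i)\Bigr|\le B_\infty\nu(L)<\infty .
\]
If $\mu'$ is an independent copy of $\mu$, then $\mu-\mu'$ on $L$ is distributed as the sum of two independent copies of $\sum_i\epsilon_i\delta_{\omega_i}$. By Jensen's inequality, the left side in (i) is at most $2R$. The same argument for the functions $u^2$, followed by the contraction principle \cite[Theorem 4.12]{LT}, gives
\[
E\sup_u\sum_iu(\omega_i)^2\le B_2^2+2E\sup_u\Bigl|\sum_i\epsilon_iu(\omega_i)^2\Bigr|\le B_2^2+8B_\infty R .
\]
Condition on the atoms, and suppose that $n\ge1$. Split $\mathcal U$ into groups with $\eps=B_\infty/n$, and choose one function from each group. The bound for the maximum of finitely many sub-Gaussian variables yields
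\[
E_\epsilon\sup_u\Bigl|\sum_i\epsilon_iu(\omega_i)\Bigr|\le B_\infty+\Bigl(2\log\bigl(2(2n^2/B_\infty)^{C_0}\bigr)\,\sup_u\sum_iu(\omega_i)^2\Bigr)^{1/2}.
\]
Since $En=\nu(L)$, the Cauchy--Schwarz and Jensen inequalities give
\[
R\le B_\infty+C\sqrt{\ell(B_2^2+8B_\infty R)}.
\]
Solving for $R$ proves (i).

(2) We may assume that $\nu(L)>0$. Let $Q$ be the normalized restriction of $\nu$ to $L$, and put $\eps=\delta/(2\sqrt{1+\nu(L)})$. Suppose that $u_1,\dots,u_M\in\mathcal U$, with $M\ge2$, have mutual distances greater than $\delta$ in $L^2(L,\nu)$. For $i\neq j$,
\[
4\eps^2\le\int(u_i-u_j)^2\,\d Q\le\eps^2+4Q(|u_i-u_j|>\eps).
\]
Take $n=\lceil3\eps^{-2}\log M\rceil$ independent points with law $Q$. The probability that some pair $u_i,u_j$ differs by at most $\eps$ at all of them is at most $M^2e^{-3n\eps^2/4}<1$. So for some choice of $n$ points, the $M$ functions lie in different groups. Therefore
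\[
M\le(2n/\eps)^{C_0}\le(8\eps^{-3}\log M)^{C_0},
\]
which implies $M\le C\eps^{-6C_0}$. A maximal separated family provides the required centers.
\end{proof}

\end{document}
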